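\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Spec}{\operatorname{Spec}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}
\title{Local cycles representing the Todd class of an algebraic variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the positive answer to Danilov's question from toric varieties to all varieties in characteristic zero. Given a function field $K$, we attach a rational number $\mu(R)$ to each local ring $R$ on a model of $K$, so that every model $X$, however singular, satisfies
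$$\Td(X)=\sum_{x\in X}\mu(\OO_{X,x})\,[\overline{x}].$$
Over a countable ground field, these cycles can be made compatible with birational push-forward between models with rational singularities. For normal varieties with a chosen transcendence basis, we also give one rule that serves all function fields at once and commutes with \'etale pull-back.
\end{abstract}

\maketitle

\section{Introduction}

A question of Danilov \cite{Dan} asks for rational numbers $\mu(\sigma)$, one for each cone in a lattice, such that
\begin{equation}
\Td(X_\Sigma)=\sum_{\sigma\in\Sigma}\mu(\sigma)[V(\sigma)]
\end{equation}
for all fans $\Sigma$ at once. Morelli \cite{Mor} proved that such numbers exist. Pommersheim and Thomas \cite{PT} constructed them from an inner product. Their main theorem says that the resulting cycles, and not only their classes, are compatible with subdivision of fans. Berline and Vergne \cite{BV} later obtained an equivariant version.

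The question makes sense without a torus. A cone $\sigma$ carries the same information as the local ring at the generic point of $V(\sigma)$, viewed as a subring of the function field. One can therefore ask, for any function field $K$, whether the Todd classes of all models of $K$ are represented by cycles whose coefficients depend only on the local rings.

In codimension one, the answer for normal models is classical: a single rational top form gives canonical divisors on all of them. We show that the answer is positive in every codimension and for arbitrary singularities (Theorem 1).

We prove two refinements. The first removes the dependence on $K$. For a normal variety with a transcendence basis $t_1,\dots,t_n$, the coefficient at a point can be made to depend only on the \'etale germ of the variety and the $t_i$ (Theorem 2). The second is the counterpart of the additivity theorem of \cite{PT}. Over a countable field, one formal sum of valuations gives the Todd class of every model with rational singularities (Theorem 3 and Corollary 1).

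For Theorems 1 and 2, we glue all the varieties in question into one scheme or stack, which is neither separated nor quasi-compact. We then carry out the usual d\'evissage for the Riemann--Roch map on that object. For Theorem 3, we climb a cofinal tower of blowups, correcting the cycle at each step by valuations that contribute nothing on the earlier models.

Several ideas here have precedents. Local expressions for Chern classes in terms of frames go back to Parshin \cite{Par}. Compatible families of divisors on all models are Shokurov's b-divisors. Compatible families of Chow classes were studied by Aluffi \cite{Alu}.

Our theorems are existence theorems, proved with standard tools. They fall short of the closed formulas available in the toric case. We also obtain additivity only for countably many models at a time.

\section{Cycles on a non-separated stack}

Throughout, $k$ is a field of characteristic zero, and cycles have rational coefficients unless we say otherwise. A variety is an integral separated scheme of finite type over $k$.

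For a separated scheme $W$ of finite type, let $\tau_W$ be the Baum--Fulton--MacPherson map from coherent sheaves to $A_*(W)_\Q$. We use the following properties \cite[\S18.3]{Ful}. The map $\tau_W$ is additive on exact sequences. For $f$ proper,
$$f_*\tau(F)=\sum_i(-1)^i\tau(R^if_*F).$$
For $W$ smooth and $E$ locally free, $\tau_W(E)=\ch(E)\td(T_W)\cap[W]$. By definition, $\Td(W)=\tau_W(\OO_W)$.

We also use functorial resolution \cite[Theorem 3.36]{Kol}. Each reduced scheme of finite type has a resolution by blowups, and these resolutions commute with smooth base change.

In this section, a \emph{stack} means a finite-dimensional Deligne--Mumford stack, locally of finite type over $k$, with quasi-compact and separated diagonal. A \emph{chart} of a stack $\Y$ is an \'etale map $W\to\Y$ from a separated scheme of finite type.

\begin{definition}
A \emph{cycle} $z$ on $\Y$ consists of a cycle $z_W$ on every chart, compatibly with pull-back along maps of charts. Equivalently, it is a locally finite linear combination of integral closed substacks.
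\end{definition}

Proper push-forward and flat pull-back of cycles commute with \'etale base change. For morphisms representable by schemes, they are therefore defined on stacks, chart by chart. We only use rational equivalence on charts.

\begin{lemma}
Let $z$ be a cycle on $\Y$, and let $P$ be a polynomial in the Chern classes of finitely many vector bundles of constant rank on $\Y$. There is a cycle $z'$ on $\Y$ such that $z'_W$ represents $P\cap z_W$ for every chart $W$.
\end{lemma}

\begin{proof}
First let $P=c_1(L)$ for a line bundle $L$, and let $z=[Z]$ with $Z$ integral. A dense open substack of $Z$ is a gerbe with finite stabilizers over an integral scheme. Some power $L^{m}$ with $m>0$ descends to that scheme, and so has a nonzero rational section $s$ on $Z$. On each chart $W$, the section $s$ is nonzero at every generic point of $Z\times_\Y W$. The cycles $\frac1m\operatorname{div}(s)$ on the charts are compatible with \'etale pull-back, and they define $z'$.

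This cycle is supported on $Z$. We may therefore sum over the components of any locally finite cycle, which settles the case $P=c_1(L)$.

Now let $E$ have rank $r>0$, and let $q:\mathbb P(E)\to\Y$ be its projective bundle. On each chart, the Segre classes are given by
$$s_j(E)\cap z_W=q_*\bigl(c_1(\OO(1))^{r-1+j}\cap q^*z_W\bigr).$$
Applying the first case repeatedly on $\mathbb P(E)$ proves the lemma for $P=s_j(E)$. Every $P$ is a polynomial in Segre classes, so the general case follows by iteration and linearity.
\end{proof}

\begin{proposition}
Let $F$ be a coherent sheaf on a stack $\Y$. There is a cycle $z$ on $\Y$, supported in the support of $F$, such that $z_W$ represents $\tau_W(F|_W)$ for every chart $W$.
\end{proposition}

\begin{proof}
Call $F$ \emph{good} if such a cycle exists. We use induction on the dimension $d$ of the support, starting from the zero sheaf.

Let $V$ run over the $d$-dimensional components of the support, with their reduced structures. Let $F_V$ be the quotient of $F$ by the sheaf of sections that vanish at the points over the generic point of $V$. Then $F_V$ is coherent and is supported on $V$. The family of the $V$ is locally finite, and the map
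$$F\longrightarrow\bigoplus_V F_V$$
has kernel and cokernel of dimension less than $d$. It is therefore enough to show that each $F_V$ is good.

Let $I$ be the ideal of $V$, and let $m$ be the length of $F$ at a point over the generic point of $V$. This length is the same on all charts. Sections of $F_V$ are determined by their germs at these points, so $I^mF_V=0$. Filter $F_V$ by the powers of $I$. The torsion in each graded piece is good by induction. We are reduced to a torsion-free coherent sheaf $G$ on $V$, say of rank $r$.

Over a dense open substack of $V$, the sheaf $G$ is locally free. There it defines a section of the Grassmannian of rank $r$ quotients of $G$. Take the closure of this section, and resolve it. By functoriality the resolution descends from the charts. We obtain a proper birational morphism $\rho:V'\to V$, representable by schemes, with $V'$ smooth. We also obtain a locally free quotient $E$ of $\rho^*G$ of rank $r$.

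The map $G\to\rho_*E$ is generically an isomorphism, so it is injective. Its cokernel $C$ and the sheaves $R^i\rho_*E$ for $i>0$ have dimension less than $d$, and so they are good. For a chart $W$ of $\Y$, put $W'=W\times_\Y V'$. This is a chart of $V'$, and
\begin{equation}
\tau_W(G)=\rho_*\bigl(\ch(E)\td(T_{W'})\cap[W']\bigr)
-\tau_W(C)-\sum_{i=1}^{d}(-1)^i\tau_W(R^i\rho_*E).
\end{equation}
By Lemma 1, one cycle on $V'$ represents the class in parentheses for all $W$ at once. Its push-forward is supported on $V$. Hence $G$ is good.
\end{proof}

\section{A first approach to local Todd cycles}

Let $K$ be a finitely generated extension of $k$. A \emph{model} of $K$ is a variety whose function field is identified with $K$. A \emph{locality} of $K$ is a subring of the form $\OO_{X,x}$, where $x$ is a point, not necessarily closed, of a model $X$.

\begin{theorem}
There is a function $\mu$ from the localities of $K$ to $\Q$ with the following property. For every model $X$ of $K$, the sum
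$$\sum_{x\in X}\mu(\OO_{X,x})\,[\overline x]$$
is finite and represents $\Td(X)$.
\end{theorem}

\begin{proof}
Suppose that two affine models have a local ring in common. Since their coordinate rings are finitely generated, the identity of $K$ gives an isomorphism between neighborhoods of the corresponding points. Thus the common localities form an open subscheme of both models.

Glue all affine models along these open subschemes. The cocycle condition holds because each gluing map is the identity on $K$. The result is an integral scheme $\Y_K$, locally of finite type, whose points are the localities. It is quasi-separated because it is locally noetherian. Distinct points of a separated model have distinct local rings, so every model is an open subscheme of $\Y_K$.

Apply Proposition 1 to the structure sheaf of $\Y_K$, and let $\mu$ record the coefficients of the resulting cycle.
\end{proof}

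This argument makes a separate choice for each $K$. To treat all fields together, we keep track of some coordinates.

\begin{definition}
A \emph{frame} on an $n$-dimensional variety is a tuple $t=(t_1,\dots,t_n)$ of rational functions that are algebraically independent over $k$.
\end{definition}

\begin{theorem}
One can assign a cycle $T(X,t)$ to every framed normal variety of dimension $n$ in such a way that:
\begin{enumerate}
\item[(i)] $T(X,t)$ represents $\Td(X)$;
\item[(ii)] $f^*T(X,t)=T(X',f^*t)$ for every \'etale morphism $f:X'\to X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a set of framed normal affine varieties $X_\alpha$ of dimension $n$ that meets every isomorphism class. Let $K_\alpha$ be the function field of $X_\alpha$. It is finite and separable over $k(t)$, so $K_\alpha\otimes_{k(t)}K_\beta$ is a finite product of fields. Let $S_{\alpha\beta}$ be the normalization of the closure of its spectrum in $X_\alpha\times X_\beta$. Let $R_{\alpha\beta}\subset S_{\alpha\beta}$ be the open set on which both projections are \'etale.

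We claim that $R_{\alpha\beta}$ has a universal property. Suppose that $a:W\to X_\alpha$ and $b:W\to X_\beta$ are \'etale and $a^*t=b^*t$. Then $(a,b)$ factors uniquely through $R_{\alpha\beta}$.

Indeed, $(a,b)$ sends the generic points of $W$ to generic points of the closure above. Since $W$ is normal, the map lifts uniquely to $S_{\alpha\beta}$. At a geometric point of $W$ we obtain maps of strict henselizations
$$\OO^{\rm sh}_{X_\alpha}\longrightarrow\OO^{\rm sh}_{S_{\alpha\beta}}\longrightarrow\OO^{\rm sh}_{W}$$
whose composite is an isomorphism. The second map is therefore surjective. Its source is a domain, by normality. Its source and target have the same dimension, because $W\to S_{\alpha\beta}$ is a quasi-finite map of schemes of pure dimension $n$. So both maps are isomorphisms. Hence $S_{\alpha\beta}\to X_\alpha$ is \'etale along the image of $W$. The same holds for $X_\beta$, which proves the claim.

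Put $U=\coprod X_\alpha$ and $R=\coprod R_{\alpha\beta}$. Applied to $U$, $R$ and $R\times_UR$, the claim supplies an identity, an inverse and a composition. The groupoid axioms follow from uniqueness. Each $R_{\alpha\beta}$ is separated and of finite type, so the quotient $\Y=[U/R]$ is a stack in the sense of Section 2.

Let $(X,t)$ be a framed normal variety. Cover it by affine open sets and identify each with some $X_\alpha$. By the claim, the resulting maps to $U$ glue to an \'etale map $X\to\Y$. Again by the claim, this map is independent of the choices up to isomorphism, and is compatible with \'etale maps that preserve the frames.

Let $z$ be the cycle given by Proposition 1 for $\OO_\Y$, and set $T(X,t)=z_X$.
\end{proof}

\section{A second approach to local Todd cycles}

Nothing in Section 3 makes the cycles compatible with blowing down. To arrange this, we put the coefficients on valuations.

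By a \emph{valuation} we mean a valuation $v$ of $K$, of any rank and trivial on $k$, whose residue field $\kappa(v)$ is finitely generated over $k$. For a model $X$, set
$$[v]_X=[\kappa(v):\kappa(x)]\,[\overline x]$$
if $v$ has a center $x$ on $X$ and $\kappa(v)$ is finite over $\kappa(x)$. Otherwise set $[v]_X=0$. The coefficient of $[\overline x]$ in $[v]_X$ depends only on $v$ and the ring $\OO_{X,x}$.

For a proper morphism of models $f:X'\to X$, the valuative criterion and the multiplicativity of degrees give
\begin{equation}
f_*[v]_{X'}=[v]_X.
\end{equation}

Every point $x$ of a smooth model $X$ satisfies $[\overline x]=[v]_X$ for some $v$. To find $v$, choose regular parameters at $x$, and compose the orders of vanishing along the flag of subvarieties that they cut out.

\begin{lemma}
Let $\pi:X'\to X$ be the blowup of a smooth projective variety along a smooth subvariety $Z$ of codimension $r\geq2$. With integer or rational coefficients, the kernel of $\pi_*:A_p(X')\to A_p(X)$ is generated by classes of subvarieties whose images have dimension less than $p$.
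\end{lemma}

\begin{proof}
Let $i:Z\to X$ and $j:E\to X'$ be the inclusions, where $E$ is the exceptional divisor. Let $q:E\to Z$ be the projection, and let $\xi=c_1(\OO_E(1))$. By \cite[Theorem 3.3 and Proposition 6.7]{Ful}, each class in $A_p(X')$ has the form
$$\alpha=\pi^*\beta+\sum_{a=0}^{r-1}j_*(\xi^a\cap q^*\gamma_a),
\qquad \gamma_a\in A_{p-r+1+a}(Z).$$
Moreover $\pi^*i_*\gamma=j_*(c_{r-1}(Q)\cap q^*\gamma)$, where $Q$ is the universal quotient bundle on $E$. The class $c_{r-1}(Q)$ is monic of degree $r-1$ in $\xi$. So, after changing $\beta$ and the other $\gamma_a$, we may assume that $\gamma_{r-1}=0$.

Each remaining term of the sum is supported over a closed subset of $Z$ of dimension less than $p$. In particular it pushes forward to zero, and $\pi_*\alpha=\beta$. If $\alpha$ is in the kernel, only these terms are left.
\end{proof}

\begin{theorem}
Let $\mathcal M$ be a countable set of models of $K$. There is a formal sum $\sum c_v\,v$ of countably many valuations, with $c_v\in\Q$, that has the following property. For every $X\in\mathcal M$, the sum
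$$\sum_v c_v[v]_X$$
has finitely many nonzero terms, and it represents the push-forward of the Todd class of a resolution of $X$. If $X$ has rational singularities, it represents $\Td(X)$.
\end{theorem}

\begin{proof}
Embed each $X\in\mathcal M$ in a complete model $\overline X$. By Chow's lemma and Hironaka's elimination of indeterminacy \cite{Kol}, any smooth projective model can be blown up along smooth centers until it dominates $\overline X$. Treating the members of $\mathcal M$ in turn, we obtain a finite or infinite tower of smooth projective models
$$X_0\longleftarrow X_1\longleftarrow X_2\longleftarrow\cdots.$$
Each map is a blowup as in Lemma 2, and each $\overline X$ is dominated by some $X_i$.

We construct finite rational combinations $s_0,s_1,\dots$ of valuations such that:
\begin{enumerate}
\item[A)] $[s_0+\dots+s_i]_{X_i}$ represents $\Td(X_i)$;
\item[B)] if $i\geq1$ and $v$ occurs in $s_i$, then $[v]_{X_{i-1}}=0$.
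\end{enumerate}
For $s_0$, choose a cycle representing $\Td(X_0)$, and write each of its components as $[v]_{X_0}$.

Suppose that $s_0,\dots,s_{i-1}$ have been chosen, and let $\pi:X_i\to X_{i-1}$ be the blowup. Since $R\pi_*\OO_{X_i}=\OO_{X_{i-1}}$, the Todd class pushes forward to the Todd class. By (3) and A), the class
$$\Td(X_i)-[s_0+\dots+s_{i-1}]_{X_i}$$
lies in the kernel of $\pi_*$. By Lemma 2, it is represented by a cycle all of whose components drop in dimension under $\pi$. Write each component as $[v]_{X_i}$, and let $s_i$ be the resulting combination. Then A) holds by construction, and B) follows from (3).

Put $\sum c_vv=\sum_i s_i$. If $v$ occurs in $s_i$, then $i$ is the least index with $[v]_{X_i}\ne0$. So different $s_i$ involve different valuations, and the sum makes sense.

Now let $f:X_i\to\overline X$ be a morphism of models. By B) and (3), the valuations in $s_j$ with $j>i$ contribute nothing on $\overline X$. The remaining ones give a finite cycle representing $f_*\Td(X_i)$. Restricting to $X$ proves the assertion for the resolution $f^{-1}(X)$.

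Any two resolutions are dominated by a third, and smooth varieties have rational singularities. The class is therefore independent of the resolution. If $X$ has rational singularities, it equals $\Td(X)$ by the push-forward formula for $\tau$.
\end{proof}

Combining the two approaches gives the analogue of \cite[Corollary 1]{PT}.

\begin{corollary}
Suppose that $k$ is countable, for instance a number field or $\overline\Q$. There is a function $\mu$ from the localities of $K$ to $\Q$ with the following properties.
\begin{enumerate}
\item[(i)] \emph{(Locality)} The conclusion of Theorem 1 holds for all models of $K$.
\item[(ii)] \emph{(Additivity)} Let $f:X'\to X$ be a proper morphism of models with rational singularities. For each $x\in X$,
$$\mu(\OO_{X,x})=\sum_{x'}[\kappa(x'):\kappa(x)]\,\mu(\OO_{X',x'}),$$
where $x'$ runs over the closed points of the fiber $f^{-1}(x)$.
\item[(iii)] \emph{(Riemann--Roch)} For a line bundle $L$ on a complete model $X$,
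$$\chi(X,L)=\sum_{x\in X}\mu(\OO_{X,x})\,
\frac{(L^{\dim\overline x}\cdot\overline x)}{(\dim\overline x)!}.$$
\end{enumerate}
\end{corollary}

\begin{proof}
There are only countably many models, so Theorem 3 applies to all of them at once. Let $\rho$ be the functorial resolution of $\Y_K$. By Proposition 1, there is a cycle $z$ on $\Y_K$ that represents
$$-\tau(\rho_*\OO/\OO)-\sum_{i>0}(-1)^i\tau(R^i\rho_*\OO)$$
on every model. It is supported where the singularities are not rational.

Define $\mu(\OO_{X,x})$ to be the coefficient of $[\overline x]$ in $z_X+\sum c_v[v]_X$. Both contributions depend only on the locality. Formula (2), with $G=\OO$, gives (i). On models with rational singularities $z$ vanishes, so (3) gives (ii). Finally, (iii) follows from (i) and the identity $\chi(X,L)=\int\ch(L)\cap\Td(X)$ of \cite[\S18.3]{Ful}.
\end{proof}

\section{Todd measures induced by valuations}

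We now explain how Section 4 specializes to Danilov's setting. Let $u=(u_1,\dots,u_c)$ be a tuple of linearly independent vectors in a lattice $N$. For a cone $\sigma$, put $\delta_u(\sigma)=1$ if $\dim\sigma=c$ and
$$u_1+\epsilon u_2+\dots+\epsilon^{c-1}u_c\in\sigma$$
for all small $\epsilon>0$. Otherwise put $\delta_u(\sigma)=0$.

\begin{corollary}
Equation (1) has a solution of the form $\mu=\sum_u c_u\delta_u$, with $c_u\in\Q$, in which only finitely many terms are nonzero on any one cone.
\end{corollary}

\begin{proof}
For a fan $\Sigma$, put $[u]_\Sigma=\sum_{\sigma\in\Sigma}\delta_u(\sigma)[V(\sigma)]$. If $\delta_u(\sigma)=1$, then for small $\epsilon$ the curve above lies in the relative interior of $\sigma$, because a proper subspace of its span meets it in finitely many points. So the sum has at most one term, and (3) holds for subdivisions of fans. If $u$ lists the generators of a cone $\sigma$ in a smooth fan, then $[u]_\Sigma=[V(\sigma)]$.

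There are countably many fans in $N$, and each is a subfan of a complete one. By \cite{DP}, a smooth projective fan can be made to refine any given complete fan by smooth star subdivisions. The tower in the proof of Theorem 3 may therefore be taken to be toric.

Chow groups of toric varieties are generated by orbit closures. Applying this first to $Z$ and then to the preimages of its orbit closures, we see that the generators in Lemma 2 may be taken to be orbit closures. The proof of Theorem 3 now applies with $[u]_\Sigma$ in place of $[v]_X$. Toric varieties have rational singularities, so the resulting cycles represent their Todd classes.
\end{proof}

\section{Canonical local Todd cycles}

Some choice is unavoidable in Theorems 1 and 2. Let $k$ be algebraically closed. The automorphisms of $\mathbb P^1$ act transitively on its closed points, so the only invariant zero-cycle is $0$. But the zero-dimensional part of $\Td(\mathbb P^1)$ has degree one. Thus $\mu(R)$ cannot depend only on the isomorphism class of $R$, and the frame cannot be omitted from Theorem 2.

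Two questions remain open here. The first is whether Corollary 1(ii) holds for all models at once over an uncountable field such as $\mathbb C$. Our proof needs a cofinal sequence of models. The second is whether one rule can be both \'etale-local, as in Theorem 2, and additive.

\begin{thebibliography}{Mor}

\bibitem[Alu]{Alu} P. Aluffi, \emph{Modification systems and integration in their Chow groups}, Selecta Math. (N.S.) \textbf{11} (2005), 155--202.

\bibitem[BV]{BV} N. Berline and M. Vergne, \emph{The equivariant Todd genus of a complete toric variety, with Danilov condition}, J. Algebra \textbf{313} (2007), 28--39.

\bibitem[Dan]{Dan} V. I. Danilov, \emph{The geometry of toric varieties}, Russian Math. Surveys \textbf{33} (1978), no. 2, 97--154.

\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{Complete symmetric varieties II. Intersection theory}, Adv. Stud. Pure Math. \textbf{6} (1985), 481--513.

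\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166, Princeton University Press, 2007.

\bibitem[Mor]{Mor} R. Morelli, \emph{Pick's theorem and the Todd class of a toric variety}, Adv. Math. \textbf{100} (1993), 183--231.

\bibitem[Par]{Par} A. N. Parshin, \emph{Chern classes, ad\`eles and $L$-functions}, J. Reine Angew. Math. \textbf{341} (1983), 174--192.

\bibitem[PT]{PT} J. Pommersheim and H. Thomas, \emph{Cycles representing the Todd class of a toric variety}, J. Amer. Math. Soc. \textbf{17} (2004), 983--994.

\end{thebibliography}
\end{document}
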